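\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{Form factors of the $O(N)$ $\sigma$-model without nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The form factor equations of the $O(N)$ $\sigma$-model, $N>4$, are solved for
all particle numbers by an integral formula in which $N$ is only a parameter.
The formula applies to operators in the vector and antisymmetric tensor
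representations. For the $n$-particle form factor of the field it has
$3(n-1)/2$ integrations, where the nested off-shell Bethe ansatz needs
$\lfloor (N-1)/2\rfloor(n-1)$. Convergence and the absence of unphysical poles
are proved. The form factors of the field are shown to be the unique solution
with at most power growth in the rapidities.
\end{abstract}

\section{Introduction}

The nonlinear $O(N)$ $\sigma$-model,
\[
\mathcal L=\hf\sum_{\alpha=1}^N(\partial_\mu\varphi_\alpha)^2,\qquad
g\sum_{\alpha=1}^N\varphi_\alpha^2=1,
\]
is both asymptotically free and integrable. Its S-matrix was found by
Zamolodchikov and Zamolodchikov \cite{ZZ}, and two-particle form factors by
Karowski and Weisz \cite{KW}. Many-particle form factors were obtained by
Smirnov for $N=3$ and $N=4$ \cite{Sm,Sm2}, and studied further in \cite{BN,BW}.
Both cases rely on special relations to $SU(2)$.

For general $N$ the strongest result known to us is that of Babujian, Foerster
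and Karowski \cite{BFK}, based on \cite{BFK2} and carried over to the
Gross-Neveu model in \cite{BFK3}. It is a nested off-shell Bethe ansatz along
the chain $O(N)\supset O(N-2)\supset\cdots$. Each level brings new
integrations, so the $n$-particle form factor of the field is a
$\lfloor (N-1)/2\rfloor(n-1)$-fold integral, with different last levels for
even and odd $N$. Convergence and the absence of extra poles in the physical
strip are not established in \cite{BFK}, and the operators are identified by
proposing their p-functions. Uniqueness of the solution is invoked, for
instance, in the clustering argument of Balog and Weisz \cite{BW}.

In this article the nesting is removed. For an antisymmetric tensor operator of
rank $s\geq1$ and $n=s+2k$ particles, the form factor is a product of
two-particle functions times
\begin{equation}\label{main}
\boxed{\;K_n=\sum_{I,\sigma}\int\prod_{c=1}^k\frac{dw_c}{2\pi i}\;
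\big\langle g_1\wedge\dots\wedge g_{2k}\big\rangle\;
\iota_I\big(Y_\sigma(w)\big).\;}
\end{equation}
Here $I$ selects $2k$ of the particles, $\sigma$ pairs them, and $Y_\sigma$ is
an explicit tensor attached to the chord diagram $\sigma$. For the field the
bracket is a single determinant of one-fold Barnes integrals. There are $3k$
integrations for every $N$. We prove that (\ref{main}) converges, solves the
form factor equations and has only the kinematical poles in the physical region
(theorem \ref{TN}). We also prove that the resulting form factors of the field
are the only ones with at most power growth (theorem \ref{TU}). The formula
covers fewer representations than the ansatz of \cite{BFK}. In particular it
does not include isoscalars such as the energy-momentum tensor.

Several ingredients come from earlier work. The functions $g_r$ are built from
weight functions of the type used by Tarasov and Varchenko \cite{TV}.
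Determinants of one-fold integrals are familiar from $SU(2)$ \cite{Sm,NPT}. The
$Y_\sigma$ are $Z$-invariant partition functions in the sense of Baxter
\cite{Ba}, and difference equations with values in chord diagrams were studied
in \cite{KZJ}. The use of p-functions, and the derivation of the second term of
the residue equation from the first, follow \cite{BFK}. The formula was
suggested by the cancellation of bosonic against fermionic components
\cite{PS,SW}: a fermionic and a bosonic Bethe ansatz step change $N$ by $+2$
and $-2$, and we apply both to the disconnected matrix elements of the unit
operator. This picture is not used in the proofs.

Section \ref{s2} introduces the S-matrix and the chord tensors, and section
\ref{s3} the form factor equations. Section \ref{s4} contains the general
formula and section \ref{s5} the examples. All proofs are in the appendices.

\section{General settings}\label{s2}

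\subsection{The $O(N)$ S-matrix}

We use the variables
\[
t=\frac{\theta}{2\pi i},\qquad t_{ij}=t_i-t_j,\qquad \eta=\frac1{N-2},
\]
and assume $N>4$, that is $0<\eta<\hf$. We write $\No=\{0,1,2,\dots\}$, and
$[A]$ is $1$ or $0$ according to whether the statement $A$ is true or false.

Let $V=\mathbb C^N$ with an orthonormal basis, and let $\bC_{ij}$ be the tensor
$\delta_{\alpha_i\alpha_j}$. The permutation $\bP$ and the operator
$\bK_{ij}X=\bC_{ij}\otimes\tr_{ij}X$ satisfy $\bP\bK=\bK\bP=\bK$ and
$\bK^2=N\bK$. The S-matrix of \cite{ZZ} is given by
\begin{gather}
\check S(t)=\bP S=
\frac{\Gamma(-t)\Gamma(\hf+t)\Gamma(\hf+\eta-t)\Gamma(1+\eta+t)}
{\Gamma(t)\Gamma(\hf-t)\Gamma(\hf+\eta+t)\Gamma(1+\eta-t)}\,\check R(t),
\label{S}\\
\check R(t)=\frac1{t+\eta}\Big(\eta-t\,\bP-\frac{\eta t}{t-\hf}\,\bK\Big).
\end{gather}
On antisymmetric, symmetric traceless and singlet tensors $\check R$ has the
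eigenvalues
\begin{equation}\label{EV}
1,\qquad \frac{\eta-t}{\eta+t},\qquad -\frac{t+\hf}{t-\hf}.
\end{equation}
A subscript $i$ on $\check R$ or $\check S$ refers to the factors $i,i+1$. The
cyclic shift is
$(\rho X)_{\alpha_1\dots\alpha_n}=X_{\alpha_2\dots\alpha_n\alpha_1}$.

\subsection{Chord tensors}

Let $\sigma$ be a pairing of $m=2k$ \emph{slots} $1,\dots,m$ into $k$ chords.
Each chord $c$ carries a variable $w_c$. To its two slots $l<l'$ we assign
\[
v_l=w_c+\tfrac14,\qquad v_{l'}=w_c-\tfrac14 .
\]
Draw the chords in a disc so that any two cross at most once. For two chords
$c,d$, where $c$ starts first, put $x=w_c-w_d$ and assign the weight
\begin{equation}\label{Y}
\begin{array}{ll}
u(x)\,u(1-x) & \text{if the slots are ordered } ccdd,\\[1mm]
u(\hf+x)\,u(\hf-x) & \text{if they are ordered } cddc,\\[1mm]
u(x)\,u(\hf-x) & \text{if they are ordered } cdcd,
\end{array}
\end{equation}
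with
\[
u(x)=\frac{\Gamma(x+\eta)\,\Gamma(x+\hf+\eta)}{\Gamma(x)\,\Gamma(x+\hf)},
\qquad u(x+\hf)=\frac{x+\eta}{x}\,u(x).
\]
In the third case the chords cross. We number the four half-lines at the
crossing in the order of the slots to which they lead, and insert the vertex
\begin{equation}\label{vertex}
\bC_{13}\bC_{24}-\frac{\eta}{x}\,\bC_{14}\bC_{23}
-\frac{\eta}{\hf-x}\,\bC_{12}\bC_{34}.
\end{equation}
The \emph{chord tensor} $Y_\sigma(w)$ is the contraction of all vertices along
the lines, times all weights (\ref{Y}). We regard it as a formal linear
combination of pairings, with a factor $N$ for each closed loop. It becomes an
element of $V^{\otimes m}$ when each pair is read as a $\bC$.

\begin{lemma}\label{LY}
\begin{enumerate}
\item[(a)] Let the slots $l,l+1$ belong to different chords, and let $\sigma'$
arise by exchanging them. Then
$Y_\sigma=-\check R_l(v_l-v_{l+1})Y_{\sigma'}$, with the $v$'s of $\sigma$. If
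$l,l+1$ form a chord, $Y_\sigma$ contains the factor $\bC_{l,l+1}$.
\item[(b)] Let $c$ be the chord of slot $1$, and let $\tilde\sigma$ arise by
moving this slot to the end. Then
$Y_\sigma|_{w_c\to w_c+1/2}=\rho\,Y_{\tilde\sigma}$.
\item[(c)] If $c$ starts before $d$, the poles of $Y_\sigma$ in $w_c-w_d$ are
simple and lie in $-\eta-\hf\No$ or $\hf+\eta+\hf\No$. For bounded real parts
and away from the poles,
$|Y_\sigma|\leq {\rm const}\prod_c(1+|w_c|)^{4\eta(k-1)}$.
\end{enumerate}
\end{lemma}

\noindent The proof is in appendix \ref{aY}.

\section{Generalized form factors}\label{s3}

\subsection{Form factor equations}

The form factors
$F_n=\langle0|\mathcal O(0)|\theta_1,\dots,\theta_n\rangle^{in}$ extend to
meromorphic functions with values in $V^{\otimes n}$. They are required to
have the following properties \cite{KW,Sm,BFK}.

\begin{itemize}
\item[(i)] Watson's equation:
$F_n(\dots,t_i,t_{i+1},\dots)=\check S_i(t_i-t_{i+1})F_n(\dots,t_{i+1},t_i,\dots)$.
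\item[(ii)] Cyclicity: $F_n(t_1+1,t_2,\dots,t_n)=\rho\,F_n(t_2,\dots,t_n,t_1)$.
\item[(iii)] The residue equation:
\[
\Res_{t_{12}=1/2}F_n=\frac1\pi
\Big(1-\rho\,\check S_{n-1}(\hf-t_{2n})\cdots\check S_2(\hf-t_{23})\Big)
\,\bC_{12}\otimes F_{n-2}(t_3,\dots,t_n).
\]
By crossing, this is the usual relation
$\Res_{\theta_{12}=i\pi}F_n=2i\,\bC_{12}F_{n-2}(1-S_{2n}\cdots S_{23})$.
\item[(iv)] Analyticity: in the region $0\leq\re t_{ij}\leq1$ $(i<j)$ the only
singularities are simple poles at $t_{ij}=\hf$. This expresses the absence of
bound states.
\item[(v)] For an operator of spin $J$, a common shift
$\theta_i\to\theta_i+\mu$ multiplies $F_n$ by $e^{J\mu}$.
\end{itemize}

\subsection{Minimal form factor}

With Barnes' function $G$ and $\mathcal G(x)=G(x)/G(x+\hf)$ we define
\[
f(t)=\mathcal G(t)\,\mathcal G(1-t)\,\mathcal G(\hf+\eta+t)\,
\mathcal G(\tfrac32+\eta-t).
\]
Since $\mathcal G(x)\mathcal G(x+\hf)=1/\Gamma(x)$, we have
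\begin{equation}\label{ff}
f(1-t)=f(t),\qquad
\frac1{f(t)f(t+\hf)}=\Gamma(t)\Gamma(\hf-t)\Gamma(1+\eta-t)\Gamma(\hf+\eta+t).
\end{equation}
It follows that $f(t)/f(-t)$ is the scalar factor in (\ref{S}). In the strip
$0\leq\re t\leq1$ the function $f$ is holomorphic, and its only zeros are
simple ones at $t=0,1$. Its modulus behaves like $e^{\pi|\im t|}$ times a power
of $|t|$. Up to a constant, $f=\sinh(\theta/2)F_-(\theta)$, where $F_-$ is the
minimal form factor of the antisymmetric channel \cite{KW}.

\section{Off-shell Bethe ansatz without nesting}\label{s4}

\subsection{The fundamental theorem}

Fix $s\geq1$ and an antisymmetric tensor $\omega\in V^{\otimes s}$, which
selects the component of the operator. Let $n=m+s$ and $m=2k$. For a set of
\emph{sites} $I=\{i_1<\dots<i_m\}\subset\{1,\dots,n\}$, the tensor
$\iota_I(X)$ is obtained from $X\otimes\omega$ by shuffling the factors of $X$
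to the sites $I$ and multiplying by the sign of the shuffle.

We introduce the rational functions of $z$
\begin{gather*}
a_i=\frac1{t_i-z+\eta},\quad \mu_i=1-\eta a_i,\qquad
b_l=\frac1{v_l-z+\eta},\quad \lambda_l=1-\eta b_l,\\
A_i=\mu_1\cdots\mu_{i-1}\,a_i,\qquad \Lambda_l=\lambda_l\cdots\lambda_m,
\end{gather*}
and the $m$ \emph{rows}
\begin{equation}
g_r=A_{i_r}\,b_r\,\Lambda_{r+1},\qquad r=1,\dots,m.
\end{equation}
The scalar weights are
\begin{gather*}
\phi(z)=\prod_{i=1}^n\Gamma(z-t_i)\Gamma(1+\eta+t_i-z),\\
\chi_+(z)=\prod_{l=1}^m\frac{\Gamma(v_l-z)}{\Gamma(\eta+v_l-z)},\qquad
\chi_-(z)=\prod_{l=1}^m\frac{\Gamma(1-\eta+z-v_l)}{\Gamma(1+z-v_l)}.
\end{gather*}
Both $\chi_\pm$ are multiplied by $\lambda_l$ under $v_l\to v_l+1$. The bracket
in (\ref{main}) is
\begin{gather}
\langle g_1\wedge\dots\wedge g_m\rangle=\sum_{\epsilon\in\{\pm\}^m}\int
W(t,y)\prod_{r=1}^m(\phi\,\chi_{\epsilon_r}g_r)(z_r)\,\frac{dz_r}{2\pi i},
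\label{br}\\
W(t,y)=p_n(t,y)\prod_{r<r'}\frac{\sin\pi(y_r-y_{r'})}{\pi}.\nonumber
\end{gather}
It depends on an auxiliary parameter $\delta$ through the following rule.
\begin{itemize}
\item For a row of type $\epsilon_r=+$ we put $y_r=z_r$.
\item For a row of type $\epsilon_r=-$ we put $y_r=z_r-\eta-\delta$, and
replace every $t_i$ in $\phi\,g_r$ by $t_i+\delta$.
\end{itemize}
All contours run upwards. The $z$-contours are of Barnes type: they separate
the series of poles extending to the left from those extending to the right.
For large $\re\delta$ all $w_c$ run along one line $\re w=x_0$, with
$\re t_i+2\leq x_0\leq\re(t_i+\delta)-2$ for all $i$. Then (\ref{main}), summed
over all $I$ and all pairings $\sigma$, defines a function $K_n(t;\delta)$. It
is continued analytically to $\delta=0$, which adds finitely many residue terms
(lemma \ref{LC}).

\begin{theorem}\label{TN}
Let $N>4$ and $s\geq1$. Let $p_n$, $n=s,s+2,\dots$, be Laurent polynomials in
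$e^{i\pi t_i}$ and $e^{i\pi y_r}$ with the following properties.
\begin{enumerate}
\item[$({\rm i}')$] $p_n$ is symmetric in the $t$'s and in the $y$'s, and has
degree at most $s-1$ in each $e^{\pm i\pi y_r}$.
\item[$({\rm ii}')$] $p_n$ is multiplied by $(-1)^{s-1}$ when one argument is
shifted by $1$.
\item[$({\rm iii}')$] $p_n=p_{n-2}(t_3,\dots,t_n,y_3,\dots,y_m)$ for
$t_{12}=\hf$, $y_1=t_1$, $y_2=t_2$.
\end{enumerate}
Then the functions
\begin{equation}\label{F}
F_n(t)=\Big(\frac{\eta^2}{\pi^2f(\hf)}\Big)^{k}\,K_n(t;0)\prod_{i<j}f(t_{ij}),
\qquad n=s+2k,
\end{equation}
with $F_n=0$ for all other $n$, satisfy {\rm(i)--(iv)}. They satisfy {\rm(v)}
if a common shift of all $t_i$ and $y_r$ by $\mu/2\pi i$ multiplies $p_n$ by
$e^{J\mu}$.
\end{theorem}

\noindent The proof is in appendix \ref{aT}. The lowest form factor is
$F_s=p_s\,\omega\prod f(t_{ij})$, so the solution is nonzero when $p_s\neq0$.

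\begin{remark}
If tensors are read as formal combinations of diagrams, the theorem and its
proof hold for all real $N>4$.
\end{remark}

\subsection{Convergence and continuation}

The proof involves slightly more general integrals. We call an integral of the
form (\ref{main}) \emph{admissible} if its rows are rational functions such
that
\begin{itemize}
\item the denominator of each row divides
$\prod_i(t_i-z+\eta)\prod_l(v_l-z+\eta)$, with $t_i+\delta$ in place of $t_i$
for type $-$, and the numerator is a polynomial which may depend on the type;
\item the product of the rows has degree at most $-1$ in each $w_c$.
\end{itemize}
The sum over $\sigma$ may be restricted, and $\iota_I$ may be replaced by any
constant linear map.

\begin{lemma}\label{LC}
An admissible integral $X$ converges absolutely for large $\re\delta$ and
generic $t$, and continues meromorphically to $\delta=0$. There it is a finite
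sum of absolutely convergent integrals over straight lines. Locally in $t$,
\[
X=\sum X_{J_+,J_-},
\]
where $J_+,J_-$ are disjoint subsets of $\{1,\dots,n\}$. The poles of
$X_{J_+,J_-}$ lie at $t_{ij}\in\Z$, at $t_{ij}\in\pm\eta+\Z$, or on hyperplanes
\begin{equation}\label{hyp}
t_i-t_j-\delta=\kappa,\qquad i\in J_+,\quad j\in J_-,\quad\kappa\in\mathbb R .
\end{equation}
For $X=K_n$ only $\kappa\in\hf\Z$ occurs.
\end{lemma}

\noindent The proof is in appendix \ref{aC}. Since $i\neq j$ in (\ref{hyp}), the
restriction to $\delta=0$ is a well-defined meromorphic function of $t$.

\section{Examples}\label{s5}

\subsection{Field}

For the field $\omega\cdot\varphi$ we take $s=1$ and $p_n=1$. Then
\[
W=(2\pi i)^{-m(m-1)/2}\det\big(e^{i\pi(m+1-2q)y_r}\big)_{r,q=1}^m,
\]
so the bracket (\ref{br}) is a determinant of one-fold integrals. We have
$F_1=\omega$. For three particles there is one chord, $v_{1,2}=w\pm\frac14$,
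and
\begin{gather*}
K_3=k_{12}\,\delta_{\alpha_1\alpha_2}\omega_{\alpha_3}
-k_{13}\,\delta_{\alpha_1\alpha_3}\omega_{\alpha_2}
+k_{23}\,\delta_{\alpha_2\alpha_3}\omega_{\alpha_1},\\
k_{ij}=\int\frac{dw}{2\pi i}\,
\big\langle A_i\,b_1\lambda_2\wedge A_j\,b_2\big\rangle .
\end{gather*}

We say that $F_n$ has \emph{power growth} if, for fixed distinct real
$\theta_2,\dots,\theta_n$, it is bounded by a power of $|\theta_1|$ as
$\theta_1\to\infty$ in the strip $0\leq\im\theta_1\leq2\pi$. This is the
behavior expected of the field from asymptotic freedom \cite{BW}.

\begin{theorem}\label{TU}
For every integer $N>4$ there is exactly one family $F_1,F_3,F_5,\dots$,
linear and $O(N)$-covariant in $\omega\in V$, which satisfies {\rm(i)--(iv)},
has power growth and starts with $F_1=\omega$. It is given by $(\ref{F})$ with
$s=1$, $p_n=1$, and it has spin $0$.
\end{theorem}

\noindent The proof is in appendix \ref{aU}. Its uniqueness part also holds for
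$N=3,4$.

\subsection{Current}

For $s=2$ the functions
\[
p_n^\pm=\exp\Big(\pm i\pi\Big(\sum_it_i-\sum_ry_r\Big)\Big)
\]
satisfy $({\rm i}')$--$({\rm iii}')$. They give solutions of spin $\pm1$ in the
adjoint representation, starting with
\[
F_2^\pm=e^{\pm(\theta_1+\theta_2)/2}f(t_{12})\,\omega\;\propto\;
\big(e^{\pm\theta_1}-e^{\pm\theta_2}\big)F_-(\theta_{12})\,\omega .
\]
These are the two-particle form factors of the light-cone components of the
Noether current \cite{KW,BFK}. The identification with the current rests on
this agreement and on the quantum numbers. We have not proved the conservation
law for $n>2$.

For any $s$ one may take $p_n=\exp(i\pi\beta(\sum t_i-\sum y_r))$ with
$\beta=1-s,3-s,\dots,s-1$, which gives spin $\beta s/2$.

\subsection*{Conclusions}

For vector and antisymmetric tensor operators the form factor equations of the
$O(N)$ $\sigma$-model are solved by convergent integrals whose dimension does
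not depend on $N$. For the field, theorem \ref{TU} settles existence and
uniqueness in the class of power growth. The energy-momentum tensor remains
outside the construction, because at $s=0$ the degree condition in
$({\rm i}')$ cannot be met. The convergence of the form factor series for
correlation functions is not addressed here.

\appendix

\section{Proof of the main theorem \ref{TN}}\label{aT}

Property (v) follows by translating all integration variables. By (\ref{ff}),
equations (i) and (ii) for $F_n$ are equivalent to the same equations for
$K=K_n$, with $\check R$ in place of $\check S$. The function $W$ is
antisymmetric in the $y$'s and is multiplied by $(-1)^n$ under $y_r\to y_r+1$.

We shall use the explicit form of the rows. The function $\phi\chi_\pm g_r$ is
the product over $i$ of
\begin{equation}\label{tf}
(-1)^{[i<i_r]}\,\Gamma(z-t_i+[i<i_r])\,\Gamma(\eta+t_i-z+[i>i_r]),
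\end{equation}
times the product over $l$ of
\begin{equation}\label{vf}
\frac{\Gamma(v_l-z+[l>r])}{\Gamma(\eta+v_l-z+[l\geq r])}\quad(\text{type }+),
\qquad
(-1)^{[l=r]}\frac{\Gamma(z-\eta-v_l+[l<r])}{\Gamma(z-v_l+[l\leq r])}
\quad(\text{type }-).
\end{equation}

\subsection{Equation (ii)}

This equation holds for every $\delta$, term by term. We compare
$K(t_1+1,t_2,\dots,t_n)$ with $K(t_2,\dots,t_n,t_1)$, and write $\tilde I$ for
the set $I$ in the second ordering. By (\ref{tf}), the factor of a site
\emph{before} $i_r$, taken at $t_1+1$, is minus the factor of a site
\emph{after} $i_r$, taken at $t_1$.

Let $1\notin I$. The rows give $(-1)^m=1$ and $p_n$ gives $(-1)^{n-1}$. Since
$\iota_I=(-1)^{n-1}\rho\,\iota_{\tilde I}$, the terms agree.

Let $1\in I$. Shift $w_c\to w_c+\hf$ for the chord of slot $1$. By lemma
\ref{LY}(c) no pole is crossed. The list of $v$'s becomes
$(\tilde v_m+1,\tilde v_1,\dots,\tilde v_{m-1})$, where $\tilde v$ belongs to
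$\tilde\sigma$. By (\ref{tf}) and (\ref{vf}), each row $r\geq2$ becomes minus
row $r-1$ of $(\tilde I,\tilde\sigma)$. After the substitution $z_1\to z_1+1$,
row $1$ becomes $(-1)^{n-1}$ times row $m$. The function $W$ gives $(-1)^n$
from $y_1$, $(-1)^{n-1}$ from $t_1$, and $(-1)^{m-1}$ from reordering. The
product of these signs is $(-1)^n$. By lemma \ref{LY}(b) and
$\iota_I\rho=(-1)^n\rho\,\iota_{\tilde I}$, the terms agree again.

\subsection{Two total differences}

\paragraph{A difference in $z$.}
Let $r(i)$ be the number of elements of $I$ not exceeding $i$, and put
\[
h_i=\mu_1\cdots\mu_i\,\Lambda_{r(i)+1},\qquad \hat g_i=A_i\,\Lambda_{r(i)+1}.
\]
Then $h_i-h_{i-1}$ equals $\eta(t_i-v_r)g_r$ for $i=i_r$, and
$-\eta\,\hat g_i$ for $i\notin I$. Moreover
\[
(\phi\chi_\pm h_n)(z)=(-1)^n(\phi\chi_\pm h_0)(z+1),
\]
and $\phi\chi_\pm h_0$ has no pole between the contour and its translate by
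$1$. Hence $h_n-h_0$ integrates to zero, and inside a bracket we may replace
\begin{equation}\label{dz}
\sum_r(t_{i_r}-v_r)\,g_r\;\longrightarrow\;\sum_{j\notin I}\hat g_j .
\end{equation}

\paragraph{A difference in $w$.}
For two neighboring slots put $v=v_l-v_{l+1}$, $\Sigma=Y_\sigma+Y_{\sigma'}$
and $\Delta=Y_\sigma-Y_{\sigma'}$. If the slots form a chord, put
$Y_{\sigma'}=0$; then $v=\hf$. In both cases lemma \ref{LY}(a) and (\ref{EV})
give, channel by channel,
\begin{equation}\label{E}
\bP\Sigma=\Sigma,\qquad v(1+\bP)\Delta=\eta(\bK-2)\Sigma .
\end{equation}

Distribute the slots, in their order, over the rows. Give a slot $l$ in row $r$
the weight $b_l(z_r)\prod_{r'<r}\lambda_l(z_{r'})$. With one slot per row, the
product of the weights is the $v$-dependent part $U$ of $\prod_r g_r(z_r)$. Let
$U^{q,r}$ be the product when row $q$ has no slot, row $r$ has two, and every
other row has one. We claim that
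\begin{equation}\label{dw}
U\,Y_\sigma\equiv-\hf\sum_{q=2}^mU^{q,1}\;\bC_{1q}\otimes\tr_{12}Y_\sigma .
\end{equation}
Here $\equiv$ means equality after multiplying by
$\prod_r\chi_{\epsilon_r}(z_r)$, summing over $\sigma$ and integrating over
$w$.

To prove this, fix $q$ and define $T_r$, $0\leq r\leq m$, as follows. Row $q$
has no slot and every other row has one. The remaining \emph{free} slot $l$
stands directly after those of rows $1,\dots,r$ and has weight
$\prod_{r'\leq r}\lambda_l(z_{r'})$. Then $T_r$ is the product of all weights
with $Y_\sigma$, the tensor factor of the free slot being moved to position
$q$.

The shift $w_c\to w_c+\hf$ and lemma \ref{LY}(b) give $T_0\equiv T_m$. From
$1-\lambda_l=\eta b_l$ we get $T_{q-1}-T_q=\eta\,UY_\sigma$. For $r\neq q$ the
free slot and the slot of row $r$ are neighbors. Call these two slots $1,2$,
and put $\zeta=\hf(v_1+v_2)-z_r$. Up to common factors, $\sigma$ and $\sigma'$
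together contribute to $T_{r-1}-T_r$
\begin{align*}
b_2Y_\sigma+b_1Y_{\sigma'}&-\bP\,(b_1\lambda_2Y_\sigma+b_2\lambda_1Y_{\sigma'})\\
&=b_1b_2\big((\zeta+\eta)\Sigma+\hf v\Delta-\bP(\zeta\Sigma-\hf v\Delta)\big)
=\hf\eta\,b_1b_2\,\bK\Sigma ,
\end{align*}
by (\ref{E}). Summing over $r$ gives
\[
UY_\sigma\equiv-\hf\sum_{r\neq q}U^{q,r}\,\bC_{qr}\otimes\tr Y_\sigma ,
\]
where the trace is over the two slots of row $r$. This is an identity between
formal combinations of pairings, so we may keep only those pairings which
contain $\bC_{1q}$. On the right this selects $r=1$. The sum over
$q=2,\dots,m$ is (\ref{dw}).

\subsection{Equation (i)}

By (ii) it suffices to treat the sites $1,2$. Put $\tau=t_{12}$,
$\gamma=\eta\tau/(\tau-\hf)$ and
\[
D=K(t_1,t_2,\dots)-\check R_1(\tau)K(t_2,t_1,\dots).
\]
We show that
\begin{equation}\label{D}
D=\delta\,X,
\end{equation}
where $X$ is a combination of admissible integrals with coefficients rational
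in $\tau$. By lemma \ref{LC} this implies (i) at $\delta=0$.

Write all rows over the common denominator of section 4.2. The parameter
$\delta$ enters the numerators polynomially, through $t_i\to t_i+\delta$, and
does not raise their degrees in the $v$'s. Dropping it there changes an
admissible integral by $\delta$ times an admissible integral. We may therefore
do the algebra of numerators at $\delta=0$, and we write $\simeq$ for equality
up to such terms. Split $D=D_0+D_1+D_2$ according to the size of
$I\cap\{1,2\}$.

\paragraph{No site in $I$.}
The rows are symmetric in $t_1,t_2$, and $\check R$ acts as $1$ on $\omega$. So
$D_0=0$.

\paragraph{Both sites in $I$.}
Put $e=a_1a_2b_1b_2\Lambda_3$, $v=v_1-v_2$ and
\[
\xi=\hf(t_1+t_2+\eta)-z,\quad \zeta=\hf(v_1+v_2+\eta)-z,\quad
\alpha=\hf(\tau-\eta),\quad \beta=\hf(v+\eta).
\]
Then $g_1=e(\xi-\alpha)(\zeta-\beta)$ and $g_2=e(\xi+\alpha)(\zeta+\beta)$.
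Since $\xi-\zeta$ does not depend on $z$,
\begin{gather*}
g_1\wedge g_2=2\,e(\xi\zeta+\alpha\beta)\wedge e(\alpha\zeta+\beta\xi)
=(\tau-\eta)\mathcal A+(v+\eta)\mathcal B,\\
\mathcal A=e\xi\zeta\wedge e\zeta+\tfrac14(v^2-\eta^2)\,e\wedge e\xi,\qquad
\mathcal B=e\xi\zeta\wedge e\xi+\tfrac14(\tau^2-\eta^2)\,e\wedge e\xi .
\end{gather*}
Both $\mathcal A$ and $\mathcal B$ are even in $\tau$ and in $v$. By (\ref{E}),
the pairings $\sigma$ and $\sigma'$ together contribute to $K$
\[
(\tau-\eta)\,\mathcal A\,\Sigma
+\hf\mathcal B\,\big(\eta\bK\Sigma+v(1-\bP)\Delta\big).
\]
Its antisymmetric part is even in $\tau$, and its symmetric traceless part is
$\tau-\eta$ times an even function. By (\ref{EV}) both drop out of $D$. The
singlet part is
$\big((\tau-\eta)\mathcal A+(\eta+\hf)\mathcal B\big)\bK\Sigma/N$. Because
$2\eta+1=N\eta$, it contributes $\gamma(\mathcal B-\mathcal A)\bK\Sigma$ to
$D$. Now
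\[
H:=(t_1-v_1)g_1+(t_2-v_2)g_2
=e\big(2(\xi-\zeta)\xi\zeta+\hf(v^2-\tau^2)\xi+{\rm const}\big),
\]
so that $\mathcal B-\mathcal A=\hf H\wedge e$. We apply (\ref{dz}) to $H$. The
rows $g_3,\dots,g_m$ in (\ref{dz}) drop out of the wedge product, and
\begin{equation}\label{D2}
D_2\simeq\frac\gamma2\sum_{I\supset\{1,2\}}\sum_{j\notin I}\sum_\sigma\int
\big\langle\hat g_j\wedge e\wedge g_3\wedge\dots\wedge g_m\big\rangle\,
\iota_I(\bC_{12}\otimes\tr_{12}Y_\sigma).
\end{equation}

\paragraph{One site in $I$.}
Fix $I'=\{i_2<\dots<i_m\}\subset\{3,\dots,n\}$ and put
$\iota=\iota_{\{1\}\cup I'}$. Then $\iota_{\{2\}\cup I'}=-\bP\iota$. The two
sets together contribute $(a_1-\mu_1a_2\bP)\iota$, taken at $z_1$, times
factors symmetric in $t_1,t_2$. Using $a_2-\mu_2a_1=(\tau+\eta)a_1a_2$ one finds
\[
(a_1-\mu_1a_2\bP)-\check R(\tau)(a_2-\mu_2a_1\bP)=\gamma\,a_1a_2\,\bK .
\]
The $v$-dependent part of the integrand is $UY_\sigma$, to which we apply
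(\ref{dw}). In the term $q$ put $j=i_q$ and
$I=\{1,2\}\cup I'\setminus\{j\}$. In terms of the rows of this set $I$, the
rows of the term are
\[
e,\;g_3,\;\dots,\;g_q,\;\hat g_j,\;g_{q+1},\;\dots,\;g_m .
\]
Moving $\hat g_j$ to the front gives $(-1)^{q-1}$. For the tensors we have
\[
\bK_{12}\,\iota(\bC_{1q}\otimes Z)=(-1)^{q-1}\iota_I(\bC_{12}\otimes Z).
\]
Indeed, bringing $\bC_{1q}$ to $\bC_{12}$ costs $(-1)^q$, exchanging the sites
$2$ and $j$ costs $-1$, and $\bK_{12}\bP_{2j}\bK_{12}=\bK_{12}$. With the factor
$-\hf$ of (\ref{dw}) we obtain minus the right side of (\ref{D2}). Hence
$D_1+D_2\simeq0$, which is (\ref{D}).

\subsection{Poles in the physical region}\label{aP}

A pole of $K$ which does not depend on $\delta$ is already present at large
$\delta$. There it can only come from a pinch of a $z$-contour between two
series in (\ref{tf}). This requires
$t_{ij}\in\eta+[i<i_r]+[j>i_r]+\No$. If $i<j$, at least one bracket is $1$. So
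for $i<j$ these poles have $t_{ij}\geq1+\eta$ or $t_{ij}\leq-\eta$, outside the
region of (iv).

By lemma \ref{LC}, only $t_{ij}=0,\hf,1$ remain. Equations (i) and (ii) reduce
these cases to $t_{12}=0$ and $t_{12}=\hf$, with the other variables generic.

By appendix \ref{aC}, a pole (\ref{hyp}) involves two different rows. A row $r$
of type $+$ is evaluated at a pole belonging to $t_i$, and a row $r'$ of type
$-$ at a pole belonging to $t_j$. By (\ref{tf}) and (\ref{vf}) they have poles
at
\begin{equation}\label{pinch}
v_l\in t_i-[i<i_r]-[l>r]-\No,\qquad
v_{l'}\in t_j+\delta+[j>i_{r'}]+[l'<r']+\No .
\end{equation}
A chord is pinched if both conditions hold for slots $l,l'$ of this chord, so
that $v_{l'}-v_l\in\{0,\pm\hf\}$. Each pinched chord contributes at most a
simple pole. There are three cases to consider here.

\begin{enumerate}
\item $(i,j)=(1,2)$ and $t_{12}-\delta=0$. Then $l=l'$ and all brackets vanish.
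Hence $r'\leq l\leq r\leq i_r\leq1$, which contradicts $r\neq r'$. There is no
pole.
\item $(i,j)=(2,1)$ and $t_{12}+\delta=0$. Again $l=l'$ and all brackets
vanish, so $r'\leq l\leq r\leq i_r\leq2$ and $l\in\{1,2\}$. A double pole
requires that the slots $1,2$ lie on different chords and that both are
pinched, at $v_1=v_2$. These terms cancel between $\sigma$ and $\sigma'$,
because $\check R(0)=1$ gives $Y_\sigma+Y_{\sigma'}=0$ there. The pole is at
most simple.
\item $(i,j)=(2,1)$ and $t_{12}+\delta=\hf$. Then $l'<l$ and all brackets
vanish, so $r'\leq l'<l\leq r\leq i_r\leq2$. Thus $I\supset\{1,2\}$, $r'=1$,
$r=2$, and the slots $1,2$ form a chord. The pole is simple.
\end{enumerate}

By cases 1 and 2, $K(t;0)$ has at most a simple pole at $t_{12}=0$. Equation
(i) with $\check R(0)=1$ forces its residue to vanish. It remains to treat
$t_{12}=\hf$.

\subsection{Equation (iii)}

Consider a generic point with $\delta=0$ and $t_{ij}\in\hf+\Z$. By lemma
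\ref{LC} an admissible integral is there a sum $X'+X''$, where $X'$ is singular
only on a hyperplane $t_{ij}+\delta={\rm const}$, and $X''$ only on a
hyperplane $t_{ij}-\delta={\rm const}$. The splitting is unique up to a
holomorphic function, since the two hyperplanes meet in codimension two. Let
$\pi_{ij}X$ and $\pi_{ji}X$ be the polar parts of $X'$ and $X''$ at
$\delta=0$. Both vanish for $\delta$ times an admissible integral. By (\ref{D}),
each of the two polar parts of $K$ therefore obeys (ii) separately, as well as
(i) for exchanges with the other variables.

We compute $\pi_{12}K$, which is case 3 above. Row $1$ is of type $-$ and is
evaluated at $y_1=t_1$. Row $2$ is of type $+$ and is evaluated at $y_2=t_2$.
Let $c$ be the chord $\{1,2\}$, and put $x_d=w_c-w_d$ for the other chords.
Near the pinch, (\ref{tf}) and (\ref{vf}) give for these two rows
\begin{align*}
&-\frac\pi\eta\,\frac1{t_1+\delta-v_1}\,
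\prod_{i>2}\Gamma(\eta+t_{1i})\Gamma(1-t_{1i})\prod_d\frac1{u(x_d)},\\
&-\frac\pi\eta\,\frac1{v_2-t_2}\,
\prod_{i>2}\Gamma(t_{2i})\Gamma(1+\eta-t_{2i})\prod_d\frac1{u(1-x_d)} .
\end{align*}
The factors $u$ cancel the weights (\ref{Y}) between $c$ and the other chords.
The $w_c$-integral of the two poles gives $1/(t_{12}+\delta-\hf)$.

In a row $r\geq3$ of either type, the factors containing $t_i$ and $v_i$
$(i=1,2)$ combine at $v_i=t_i$, $\delta=0$ to $-\pi/\sin\pi(t_i-y_r)$. The two
factors cancel the corresponding sines in $W$. The sine between $y_1$ and $y_2$
gives $1/\pi$. By $({\rm iii}')$, what remains is term by term the expansion of
$K_{n-2}$ in appendix \ref{aC}. With (\ref{ff}) we obtain
\[
\pi_{12}K_n=\frac{\pi}{\eta^2}\,
\frac{\bC_{12}\otimes K_{n-2}}{t_{12}-\hf}\prod_{i>2}\frac1{f(t_{1i})f(t_{2i})},
\qquad\text{that is}\qquad
\pi_{12}F_n=\frac1\pi\,\frac{\bC_{12}\otimes F_{n-2}}{t_{12}-\hf}.
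\]

For the other polar part we use, as in \cite{BFK}, equations (ii) and (i):
\[
F_n(t_1,\dots,t_n)=\rho\,\check S_{n-1}(1-t_{1n})\cdots\check S_2(1-t_{13})\,
F_n(t_2,t_1-1,t_3,\dots,t_n).
\]
The part $\pi_{21}$ on the left corresponds on the right to the part just
computed, with the denominator $t_2-(t_1-1)-\hf=-(t_{12}-\hf)$. It is thus a
simple pole and gives the second term of (iii). This completes the proof of
(iii) and (iv). \qed

\section{Proofs of the lemmas}

\subsection{Proof of lemma \ref{LY}}\label{aY}

Put
\[
R(x)=\bP-\frac\eta x+\frac{\eta}{x-\hf}\,\bK=-\frac{x+\eta}{x}\,\check R(x).
\]
The vertex (\ref{vertex}) is $R(x)$ when read as an operator on the half-lines
$1,2$ or $3,4$. It is $R(\hf-x)$ when read on the half-lines $2,3$. Two
drawings of $\sigma$ differ by moving lines across crossings. By the
Yang-Baxter equation for $R$, the tensor $Y_\sigma$ does not depend on the
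drawing \cite{Ba}.

(a) The two chords cross in exactly one of $\sigma,\sigma'$. Since
$\check R(v)\check R(-v)=1$, we may assume that they cross in $\sigma$. Draw
$\sigma$ by adding one crossing to $\sigma'$ next to the boundary. If $l,l+1$
are the first two or the last two of the four slots, then $v=v_l-v_{l+1}=x$. If
they are the middle two, $v=\hf-x$. In each case the new vertex is $R_l(v)$,
and the ratio of the weights (\ref{Y}) is $u(v)/u(v+\hf)=v/(v+\eta)$. This
proves the first claim. A chord joining neighboring slots crosses nothing,
which proves the second.

(b) For a chord $d$ crossing $c$, the argument $x$ in $\sigma$ after the shift
and the argument $\tilde x=w_d-w_c$ in $\tilde\sigma$ satisfy
$x=\hf-\tilde x$. The weight is invariant under this substitution, and the
vertex is rotated by one step. For the other chords the shift turns the weight
of $ccdd$ into that of $cddc$, and the weight of $cddc$ into that of $ddcc$.

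(c) The poles of the vertex are cancelled by the zeros of $u(x)u(\hf-x)$. The
poles of $u$ are simple and lie at $-\eta-\hf\No$. The bound follows from
$u(x)=O(|x|^{2\eta})$ and $1+|w_c-w_d|\leq(1+|w_c|)(1+|w_d|)$. \qed

\subsection{Proof of lemma \ref{LC}}\label{aC}

\paragraph{Convergence.}
Up to constants and powers of $1+|z|$, Stirling's formula gives on the contours
\[
|\phi|\lesssim e^{-\pi n|\im z|},\qquad
|\chi_\pm|\lesssim\prod_l(1+|v_l|)^{-\eta},\qquad
|b_l|\lesssim(1+|v_l|)^{-1}.
\]
By $({\rm i}')$, $W$ grows at most like $e^{\pi(n-2)|\im z_r|}$ in each
variable. The $z$-integrals therefore converge exponentially. By lemma
\ref{LY}(c), the remaining power of each $1+|w_c|$ is at most
\[
-2\eta m+4\eta(k-1)-1=-1-4\eta ,
\]
which is integrable. The same bound justifies the contour shifts used in this
article, and it applies to all residue terms below.

\paragraph{The $z$-contours.}
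Take $t$ generic. Move the contours of type $+$ to a vertical line far to the
left, and those of type $-$ to a vertical line far to the right. Finitely many
simple poles are crossed, at $y_r\in t_i-\No$ for type $+$ and at
$y_r\in t_i+\No$ for type $-$. The function $W$ vanishes when two $y$'s differ
by an integer. Hence each index $i$ is used by at most one row. Let $J_\pm$ be
the sets of indices used by rows of type $\pm$. They are disjoint, and they
define the terms $X_{J_+,J_-}$. The rows which remain integrated are
holomorphic in the $v$'s in a vertical strip as wide as we like.

\paragraph{The $w$-contours.}
In $X_{J_+,J_-}$ the $w$-integrand has left series of poles from $J_+$, right
series from $J_-$, and the poles of $Y_\sigma$. Keep all $w_c$ on the line
$\re w=x_0$ and decrease $\delta$. Only the right series move. Whenever a pole
crosses the line we add the corresponding residue term. A pole lying on the
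line is avoided by a small change of $x_0$.

In a residue term the poles of $Y_\sigma$ produce new series for the remaining
variables. The left ones stay to the left of the line, and the right ones are
treated as before. Each step removes one integration, so we end with a finite
sum.

The poles of this sum are those of explicit gamma functions. Their arguments
are $\pm(t_i-t_j-\delta)+{\rm const}$ with $i\in J_+$, $j\in J_-$, or else do
not depend on $\delta$. A pole of $X_{J_+,J_-}$ which does not depend on
$\delta$ is already present at large $\delta$. There it can only come from the
$z$-residues, at $t_{ij}\in\Z$ or $\pm\eta+\Z$.

\paragraph{The case $X=K_n$.}
Here the new right series are absent. Let a row $r$ of type $-$ be evaluated at
the point $z$. By (\ref{vf}) it has
\[
\text{poles at }\;v_l\in z-\eta+[l<r]+\No,\qquad
\text{zeros at }\;v_{l'}\in z+[l'\leq r]+\No .
\]
Once $v_l$ is fixed at such a pole, the right series which $Y_\sigma$ produces
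for another chord $d$ is contained in
\[
v_{l'}\in v_l+\eta+[l'<l]+\No,\qquad l'\text{ a slot of }d.
\]
For $l=1$ this is lemma \ref{LY}(c), and the general case follows from lemma
\ref{LY}(b). For $l'\neq l$ we have $[l<r]+[l'<l]\geq[l'\leq r]$, so all these
poles are cancelled by zeros. Every fixed $v$ thus lies in $t_j+\delta+\hf\Z$
for some $j\in J_-$, which gives $\kappa\in\hf\Z$. \qed

\section{Proof of theorem \ref{TU}}\label{aU}

\paragraph{Existence.}
By theorem \ref{TN}, only the growth remains to be checked. We use the finite
sum of appendix \ref{aC} at $\delta=0$, with $0\leq\re t_1\leq1$ and
$|\im t_1|\to\infty$. Finitely many choices of the vertical lines keep them
away from all poles. Together with its share of $W$, each row is bounded by
powers times
\[
\exp\big(-\pi|\im(z-t_1)|-\pi|\im z|\big).
\]
Whether it is integrated or evaluated at a pole, it is therefore bounded by
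$e^{-\pi|\im t_1|}$ times a power of $|t_1|$. The $w$-integrals and their
residues contribute only powers. There are $m=n-1$ rows, and they compensate
the exponential growth of $\prod_{j>1}f(t_{1j})$.

\paragraph{Uniqueness.}
Suppose that two such families first differ at $n\geq3$ particles, and let $D$
be the difference. By (i)--(iv), $D$ has no poles in the physical region. Fix
distinct imaginary $t_2,\dots,t_n$. Since $\check S(0)=-1$, equations (i) and
(ii) show that $D$ vanishes at $t_1=t_j$ and $t_1=t_j+1$. Put
\[
f_+(t)=f(t)\,\Gamma(\eta+t)\,\Gamma(1+\eta-t),\qquad
Q(t_1)=\frac{D}{\prod_{i<j}f_+(t_{ij})}.
\]
The modulus of $f_+$ behaves like a power at infinity. So $Q$ is holomorphic
and of power growth in $0\leq\re t_1\leq1$. By (i) and (ii),
$Q(t_1+1)=M(t_1)Q(t_1)$ with
\[
M(t_1)=\rho\,\check R^+_{n-1}(t_{n1})\cdots\check R^+_1(t_{21}),\qquad
\check R^+(t)=\frac1{t-\eta}\Big(t\,\bP-\eta+\frac{\eta t}{t-\hf}\,\bK\Big).
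\]
The matrix $M$ is regular for $\re t_1\geq0$. Its inverse is regular for
$\re t_1\leq0$, because $\check R^+(t)^{-1}=\check R^+(-t)$. Hence $Q$ is
entire. At infinity
\[
M(t_1)=1-\frac{\eta}{t_1}\,\Omega+O(t_1^{-2}),\qquad
\Omega=\sum_{j>1}\big(1-\bP_{1j}+\bK_{1j}\big).
\]
Products of shifted matrices $M^{\pm1}$ therefore grow at most like a power.
Thus $Q$ has power growth in the whole plane, and it is a polynomial.

If $Q\neq0$, let $Q_dt_1^d$ be its leading term. The difference equation gives
$d\,Q_d=-\eta\,\Omega\,Q_d$. Each of the operators $1-\bP_{1j}$ and $\bK_{1j}$
is positive semidefinite. Hence $d=0$, and each of them annihilates $Q$. So $Q$
is a symmetric traceless tensor of rank $n\geq3$. But $Q$ depends linearly and
covariantly on the vector $\omega$, and these two irreducible representations
of $O(N)$ are inequivalent. Therefore $Q=0$, and $D=0$ by analyticity. \qed

\end{document}
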